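\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\A}{{\bf A}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}

\begin{document}

\begin{center}
{\LARGE\bf Geometric braid group orbits in $\SL_2(\ZZ)^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Reiter classified the geometric braid group orbits in $\SL_2(\ZZ)^4$ up to three undecided orbits. We treat $\SL_2(\ZZ)^n$ for every $n$. If at most two entries are of Kodaira type $IV$, or if their number exceeds the expected number of moduli by at most one, then an orbit is geometric exactly when it satisfies a sign condition and one inequality for each elliptic point of its monodromy group. This range is sharp. It contains the case $n=4$, where the three open orbits are not geometric. In general the monodromy group and the local conjugacy classes do not determine the answer, and we give an algorithm that decides all cases. The criterion extends to all tuples with integer traces.
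\end{abstract}

\section{Introduction}

The monodromy of a second order Fuchsian differential equation with $n$ non-apparent singularities is, after scaling, a tuple
\[ \A=(A_1,\ldots,A_n)\in\SL_2(\CC)^n,\qquad A_1\cdots A_n=1. \]
Moving the singularities changes $\A$ by the action of the braid group. Following Reiter \cite{Re}, we call an orbit, and each of its tuples, {\it geometric} if it belongs to a Picard-Fuchs equation. Precisely, for some position of the $n$ points the local system has to be, on a Zariski open set, a direct factor of the cohomology of a smooth projective family. Throughout we assume that the eigenvalues of the $A_i$ are roots of unity, that $A_i\neq\pm1$, and that $\A$ generates an infinite irreducible group. A change of signs is a quadratic twist, so we will mostly read the entries in $\PSL_2$.

Reiter determined the geometric orbits in $\SL_2(\ZZ)^4$ by means of the Fricke relation, the middle convolution and a computer search. The orbits he found all come from Herfurtner's elliptic surfaces with four singular fibres \cite{Her}. Three orbits remained undecided \cite[Rem.~6.10]{Re}. Over arbitrary number fields, Lam and Litt \cite{LL} classified the geometric local systems on $\PP^1$ minus four points with three unipotent local monodromies and a negative unipotent one.

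For larger $n$, Moishezon and Livn\'e \cite{Mo} showed that the tuples of a given length consisting of positive Dehn twists form a single orbit, which comes from an elliptic surface. Zhang \cite{Zh} classified more general tuples after stabilization by fibre sums. Bogomolov and Tschinkel \cite{BT} and Degtyarev \cite{Deg} described the monodromy groups of elliptic surfaces by graphs on the base. Our question goes in the opposite direction, from the tuple to the surface. It is related to the holonomy problem for branched hyperbolic structures. For closed surfaces and discrete holonomy that problem was treated by Faraco \cite{Fa1,Fa2}, using a theorem of Edmonds \cite{Ed}. Deroin and Tholozan \cite{DT} solved it for the supra-maximal representations of punctured spheres. In our setting the difficulty comes from the elliptic entries.

To state the result we recall that, up to sign and conjugation, an entry of $\A\in\SL_2(\ZZ)^n$ is one of the following matrices:
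\[
\begin{array}{ccccc}
\mbox{type}& I_k\ (k\neq0)& II& III& IV\\[1mm]
&\mat{1}{k}{0}{1}&\mat{1}{1}{-1}{0}&\mat{0}{1}{-1}{0}&\mat{0}{1}{-1}{-1}\\[4mm]
\mbox{weight}&k&1&1&2
\end{array}
\]
We call $\A$ {\it positive} if it has parabolic entries and all of them have positive weight. The {\it mirror image} of $\A$ is its conjugate by ${\rm diag}(1,-1)$.

Let $\A$ be positive and let $d$ be the sum of the weights of its parabolic entries. The group $\Gamma\subset\PSL_2(\ZZ)$ generated by $\A$ has finite index, and we put $\delta=d/[\PSL_2(\ZZ):\Gamma]$. For an elliptic point $q$ of $\Gamma\backslash\HH$ let $w_q$ be the sum of the weights of the entries whose fixed point lies over $q$. We consider the condition
\begin{equation}\tag{$*$}\label{star}
w_q\leq\delta\qquad\mbox{for every elliptic point }q\mbox{ of }\Gamma\backslash\HH .
\end{equation}
Finally let $n_{II}$, $n_{III}$ and $\nu$ be the numbers of entries of type $II$, $III$ and $IV$, and put
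\[ b=n-2-\frac16\,(d+2n_{II}+3n_{III}+4\nu). \]
This is a non-negative integer, the expected number of moduli of the corresponding $j$-functions.

\begin{thm}\label{main}
If $\A\in\SL_2(\ZZ)^n$ is geometric, then $\A$ or its mirror image is positive and satisfies \eqref{star}. For positive tuples the following hold.
\begin{enumerate}
\item If $\nu\leq2$ or $b\geq\nu-1$, then $\A$ is geometric if and only if it satisfies \eqref{star}.
\item For every $\nu\geq3$ there is a tuple with $b=\nu-2$ that satisfies \eqref{star} and is not geometric.
\item If $b=0$, then $\A$ is geometric if and only if no tuple in its orbit has two consecutive entries of type $IV$ that agree up to sign.
\item There is an algorithm that decides whether $\A$ is geometric. For each $n$ it lists, up to signs and conjugation in $\SL_2(\ZZ)$, the finitely many geometric orbits without repetition.
\end{enumerate}
\end{thm}

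For instance, a tuple of parabolic elements is geometric if and only if all weights have the same sign. Part (i) covers all tuples with $n=4$, and (i) and (iii) together cover $n=5$. In the range $1\leq b\leq\nu-2$ we have the algorithm, but no closed formula. One might hope for a general criterion in terms of $\Gamma$ and the conjugacy classes of the entries in $\Gamma$. Example~\ref{twins} shows that there is none.

In Section~\ref{Covers} we attach tuples to branched covers with weights and determine which of these covers give Picard-Fuchs equations. In Section~\ref{Mono} we show that every positive tuple comes from a weighted cover. Section~\ref{Orbits} contains the proofs of (i) and (iii). Part (i) is proved there for all tuples with integer traces, together with a criterion for tuples in other arithmetic Fuchsian groups. In Section~\ref{Ex} we settle Reiter's three orbits and prove (ii). The algorithm is given in the appendix.

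\section{Weighted covers}\label{Covers}

Let $G\subset\PSL_2(\RR)$ be a lattice, $Y=Y_G$ the compactification of $G\backslash\HH$, and $\vol(G)$ the area of $G\backslash\HH$ divided by $2\pi$. For $q\in G\backslash\HH$ let $m_q$ be the order of the stabilizer of a point over $q$. The cusps and the elliptic points ($m_q>1$) are called {\it special}.

The stabilizer of a point over a special point $q$ has a positive generator, the monodromy of a small positive loop around $q$. Each elliptic or parabolic element of $G$ is the $k$-th power of such a generator, with $0<k<m_q$ or $k\neq0$ respectively. We say that it {\it lies over} $q$ and has {\it weight} $k$. For $\PSL_2(\ZZ)$ this agrees with the table above.

Let $S$ be an oriented $2$-sphere. We view a tuple in $G$ as a homomorphism
\[ \rho:\pi_1(S\setminus\{x_1,\ldots,x_n\})\to G. \]
Its orbit is the class of $\rho$ up to orientation preserving homeomorphisms and conjugation in $G$. Choose a $\rho$-equivariant map from the universal cover to $\HH$. We take it constant near each elliptic puncture, and a covering of degree $k$ of a cusp neighbourhood near each parabolic puncture of weight $k$. It induces a map $S\to Y$. By geodesic interpolation the degree of this map does not depend on the choice.

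\begin{defn}
This degree is the {\it degree} of the tuple over $G$. The tuple is {\it positive} if its degree and all its parabolic weights are positive.
\end{defn}

For $G=\PSL_2(\ZZ)$ we compute the degree at the cusp and get $d$. Let $\Gamma$ be the group generated by a positive tuple. Away from the parabolic punctures the above map lifts to a proper map to $\Gamma\backslash\HH$. Counting preimages of a general point shows that $\Gamma$ has finite index, and that the degree over $G$ is $[G:\Gamma]$ times the degree over $\Gamma$. We denote the degree over $\Gamma$ by $\delta$. Thus \eqref{star} makes sense for a positive tuple in any lattice. We put
\[ b=n-2-\sum_{i=1}^n\theta_i-\delta\,\vol(\Gamma), \]
where $2\pi\theta_i\in(0,2\pi)$ is the rotation angle of an elliptic entry and $\theta_i=0$ for a parabolic one. In $\PSL_2(\ZZ)$ this is the number $b$ of the introduction.

\begin{defn}
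A {\it weighted cover} of $Y$ is an orientation preserving branched cover $f:S\to Y$ with the following additional data. Each point $v$ over an elliptic point $q$ carries a finite, possibly empty, family of weights from $\{1,\ldots,m_q-1\}$. Their sum $w(v)$ and the local degree $\ell(v)$ of $f$ satisfy
\[ \ell(v)\equiv w(v)\pmod{m_q}. \]
\end{defn}

A weighted cover defines an orbit of tuples. Remove from $S$ the points over the cusps and a small disc around each point that carries weights. On the rest $f$ lifts locally to $\HH$, and this defines a monodromy with values in $G$. A point $v$ over a cusp gives a parabolic entry of weight $\ell(v)$. The boundary of the disc around a weighted point $v$ has monodromy $\gamma^{\ell(v)}=\gamma^{w(v)}$ for a positive generator $\gamma$. We put the disc back, with one puncture of monodromy $\gamma^k$ for each weight $k$ at $v$. The resulting tuple is positive, and its degree over $G$ is $\deg f$.

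For a point $v$ over $q\in G\backslash\HH$ let $p(v)$ be the number of weights at $v$, and put
\[ s(v)=\frac{\ell(v)-w(v)}{m_q},\qquad b(v)=p(v)+s(v)-1. \]
We call $v$ {\it deficient} if $s(v)<0$. The {\it deficiency} of the cover is $\sum_v\max(0,-s(v))$.

\begin{lemma}\label{count}
For a weighted cover and its tuple we have $b(v)\geq0$ and $\sum_v b(v)=b$. If $G=\Gamma$, then for each elliptic point $q$
\begin{equation}\label{sum}
\sum_{f(v)=q}s(v)=\frac{\delta-w_q}{m_q}.
\end{equation}
\end{lemma}

\begin{proof}
The integer $b(v)+1$ equals $\ell(v)/m_q+\sum_k(1-k/m_q)$, where $k$ runs over the weights at $v$. So it is positive. With $m_q=\infty$ at the cusps, the Riemann-Hurwitz formula reads
\[ -2-\deg f\cdot\vol(G)=\sum_{v\in S}\Big(\frac{\ell(v)}{m_{f(v)}}-1\Big). \]
Adding $n-\sum\theta_i$ gives the second claim, because the points over the cusps then contribute zero. The last claim holds since the local degrees over $q$ add up to $\delta$.
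\end{proof}

\begin{lemma}\label{moves}
The following operations do not change the orbit of a weighted cover.
\begin{enumerate}
\item Moving the non-special branch values by an isotopy of $Y$ that fixes the special points.
\item Let $\Delta\subset G\backslash\HH$ be a closed disc around $q$ with no branch value on its boundary and no special point in $\Delta\setminus\{q\}$. Let $R$ be a component of $f^{-1}(\Delta)$ that is a disc or carries a weight prime to $m_q$. Replace $R\to\Delta$ by another connected planar weighted cover of $\Delta$ with the same boundary degrees and the same total family of weights, glued in any way compatible with $f$.
\item Assume that the tuple generates $G$, and let $v,v'$ lie over $q$. Transfer from $v$ to $v'$ a family of weights whose sum is divisible by $m_q$, provided that a weight prime to $m_q$ stays at $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
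Part (i) is clear.

(ii) Identify the old and the new surface by a homeomorphism that respects the boundary gluing and the weights of the punctures. On $R$ the monodromy takes values in $\ZZ/m_q$. On closed curves it is determined by the boundary degrees and the weights. So the two monodromies can differ only along arcs joining different boundary components. If $R$ is a disc there are none. Otherwise, pushing a puncture of weight $k$ once around a boundary component adds $\pm k$ to the monodromy of the arcs ending there. For $k$ prime to $m_q$ this corrects every difference.

(iii) We may take the equivariant map constant on small discs $D_v$ and $D_{v'}$ containing the punctures of $v$ and $v'$. Enclose the punctures to be transferred in a smaller disc $D\subset D_v$. Its boundary has trivial monodromy. The entries outside $D$ still generate $G$, since those inside are powers of one that stays at $v$. Hence there is a path from $D_v$ to $D_{v'}$ that avoids the punctures and whose lift is mapped to a closed path in $\HH$. Dragging $D$ along it gives the tuple of the new cover.
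\end{proof}

In particular, by (ii) we may {\it split} a point $v$ into several points over $q$ and distribute its local degree and its weights among them, subject to the congruences. For this we replace $z^{\ell(v)}$ by a Blaschke product with zeros of the prescribed orders. Likewise we may arrange that over each non-special branch value there is only one ramification point, and that it is simple.

We call a tuple {\it arithmetic} if it lies in $\SL_2(\ZZ)$, or in the norm one group of an order in a quaternion division algebra over a totally real field that splits at exactly one real place. A tuple generating a group with integer traces spans an order in an indefinite quaternion algebra over $\QQ$. So it is conjugate to an arithmetic tuple, and its elliptic elements have order $2$ or $3$ in $\PSL_2(\RR)$. The next statement combines standard facts.

\begin{prop}\label{geom}
An arithmetic tuple in a lattice $G$ is geometric if and only if it or its mirror image comes from a weighted cover without deficient points. In that case this tuple is positive and satisfies \eqref{star}.
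\end{prop}

Here the mirror image is regarded as a tuple in the mirror image of $G$.

\begin{proof}
An irreducible geometric local system underlies a polarizable complex variation of Hodge structure \cite[Prop.~1.13]{Del}. The polarization is indefinite, since the monodromy group is infinite and discrete. The Hodge line is not flat, since the monodromy is irreducible. So the period map is a non-constant equivariant holomorphic map to the upper or the lower half plane. After passing to the mirror image if necessary, it goes to $\HH$. It extends over the points with trivial local monodromy, and by Picard's theorem it induces a finite map $f:\PP^1\to Y$.

At an elliptic puncture of weight $k$ over $q$ the local degree of $f$ is congruent to $k$ modulo $m_q$, hence at least $k$. At the other points over $q$ it is divisible by $m_q$. At a parabolic puncture it equals the weight. Thus $f$ is a weighted cover without deficient points. In particular the tuple is positive and $\Gamma$ is a lattice. The same argument for $G=\Gamma$ gives \eqref{star}, by \eqref{sum}.

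Conversely, let $f$ have no deficient points. After splitting, each point carries at most one weight. Pull back the complex structure of $Y$ to $S$. Then $f$ lifts to an equivariant holomorphic map from the universal cover of the punctured sphere to $\HH$. For a suitable subgroup $G_1$ of finite index in the norm one group, the natural local system of rank two on $G_1\backslash\HH$ is a direct factor of the first cohomology of an abelian scheme. For $\SL_2(\ZZ)$ one takes the universal elliptic curve, and in general Shimura's families (\cite{Sh}, \cite[\S6]{Del2}). Hence our local system becomes geometric on a finite \'etale cover. It is a direct factor of the direct image of its pull-back, so it is geometric.
\end{proof}

\section{Monodromy}\label{Mono}

In this section we show that a positive tuple always has a weighted cover, possibly a deficient one. The argument is modelled on the theorems of Kneser and Edmonds for closed surfaces \cite{Kn,Ed}; see also \cite{Ry}. The diagrams are those used for quadratic equations in free products, as in \cite{Cu}.

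Let $G$ be $\PSL_2(\ZZ)$ or a cocompact lattice of genus zero, with elliptic points $q_1,\ldots,q_r\in Y$. Let $y\in Y$ be the cusp in the first case and a non-special point in the second. The orbifold fundamental group of $Y\setminus\{y\}$ is
\[ K=\ZZ/m_{q_1}*\cdots*\ZZ/m_{q_r}. \]
Let $t\in K$ be a positive loop around $y$. In the first case $G=K$. In the second case $G$ is the quotient of $K$ by the normal closure of $t$.

Cut $Y$ along $r-1$ loops that meet only at $y$ into discs $P_1,\ldots,P_r$ with $q_j\in P_j$. In the universal orbifold cover of $Y\setminus\{y\}$ we call the lifts of the loops {\it walls} and the lifts of the discs {\it tiles}. The dual graph is a tree $\mathcal T$, and $K$ acts freely on its edges.

Consider a tuple in $K$ whose entries are elliptic or conjugate to some $t^k$, $k\neq0$. We call the punctures of the second kind {\it poles}, positive or negative according to the sign of $k$. Choose an equivariant map as in Section~\ref{Covers}, transverse to the walls. The preimage of the loops in $S$ consists of circles and of arcs ending at poles. In the universal cover each of these curves is labelled by a wall, and each complementary region by a tile.

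We call such a system of curves with its equivariant labelling a {\it diagram} of the tuple. The only requirements are that it has the described form near the punctures, and that the two sides of each curve are labelled by the two tiles adjacent to its wall. We regard a diagram as a graph whose vertices are the poles.

A {\it band} is a simple arc in a region whose lift joins two points on curves with the same label. Surgery along a band gives a new diagram of the same tuple. We call this a {\it band move}.

Suppose that all poles on a boundary component of a region have the same sign. When we run along this component, the label advances at each pole to the next wall of the tile, always in the same direction. This gives the following lemma.

\begin{lemma}\label{join}
Let a diagram be disconnected and have a pole, and suppose that no arc joins poles of opposite sign. Then some band move reduces the number of components.
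\end{lemma}

\begin{proof}
There is a region with two boundary components, the first of which passes through a pole. As $S$ is a sphere, they lie on different components of the diagram. Take a simple arc in the region from the second boundary component towards the first, and prolong it as a spiral along the first. The labels it passes run through all walls of the tile, so we can end it in such a way that it is a band. No arc of the diagram disconnects its component, because its two sides lie over different discs $P_j$. Therefore the band move unites the two components.
\end{proof}

\begin{thm}\label{normal}
Every positive arithmetic tuple comes from a weighted cover of $Y_\Gamma$. In particular $b$ is a non-negative integer. A positive tuple in $G=\PSL_2(\ZZ)$ also comes from a weighted cover of $Y_G$.
\end{thm}

\begin{proof}
First let $G=\PSL_2(\ZZ)$. By Lemma~\ref{join} the tuple has a connected diagram. Its regions are discs, and the labels define a covering of some $\partial P_j$ by the boundary of each region. If this covering has degree $\ell$, we extend it over the region by $z\mapsto z^\ell$. To the centre we attach the weights of the punctures in the region. Computing the monodromy of the boundary in two ways gives the required congruence. On a disc the monodromy is determined by the labels and the weights, so this weighted cover gives back our tuple.

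The cover lifts to $Y_\Gamma$, because its monodromy lies in $\Gamma$. An elliptic entry generates the whole stabilizer of its fixed point in $G$. So $Y_\Gamma\to Y_G$ is unramified at the image of each weighted point, and the lift is a weighted cover with the same weights.

In the remaining case $\Gamma$ is a cocompact lattice. It is generated by elliptic elements and hence has genus zero. We take $G=\Gamma$. Lift the entries to elliptic elements of $K$ and append conjugates of $t^{\pm1}$ to make the product trivial. Among all tuples in $K$ of this kind that give our orbit when the poles are forgotten, choose one with the fewest poles.

Suppose that in some diagram an arc joins two poles of opposite sign. By the orientations, both poles then correspond to the same end of the wall that labels the arc. Their monodromies along the arc are mutually inverse, so both poles can be removed. This contradicts minimality. There is at least one pole, since otherwise the map to $Y$ misses $y$ and has degree zero. So Lemma~\ref{join} gives a connected diagram, and all its poles have the same sign. This sign is positive, because the degree is the signed number of poles. We now obtain a weighted cover as before.

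The claim about $b$ follows from Lemma~\ref{count}.
\end{proof}

\section{Geometric braid group orbits}\label{Orbits}

It remains to remove the deficient points. We will do this by letting a simple branch point collide with a deficient point, so that the latter merges with another point of its fibre. The next lemma describes the obstruction to such a collision. It borrows the notion of indistinguishable states from automata theory \cite{Ne}.

Consider a tuple of permutations of a finite set $\Omega$, acting on the right and generating a group $M$. Let one member be a transposition $\tau=(a\;a')$. The Hurwitz moves that pass $\tau$ over a neighbour $\pi$ are
\[ {\rm (I)}\quad(\tau,\pi)\leftrightarrow(\tau\pi\tau,\tau),\qquad\qquad
   {\rm (II)}\quad(\tau,\pi)\leftrightarrow(\pi,\pi^{-1}\tau\pi). \]
They do not change $M$. Fix a subset $\Sigma\subset\Omega$. We say that $\omega\in M$ {\it separates} $x$ and $x'$ if exactly one of $x\omega$ and $x'\omega$ lies in $\Sigma$. We write $x\approx x'$ if no element of $M$ separates them. This is an $M$-invariant equivalence relation, and $\Sigma$ is a union of classes.

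\begin{lemma}\label{perm}
If $a\not\approx a'$, then some sequence of moves turns $\tau$ into a transposition with exactly one letter in $\Sigma$.
\end{lemma}

\begin{proof}
We use induction on the length $\lambda$ of a shortest word in the members of the tuple and their inverses that separates $a$ and $a'$. For $\lambda=0$ there is nothing to prove. Let $\lambda>0$. For every word $\omega$ of length less than $\lambda$ and every $x\in\Omega$ we have
\begin{equation}\label{harmless}
x\tau\omega\in\Sigma\iff x\omega\in\Sigma .
\end{equation}
So a shortest separating word does not contain $\tau$: in the first place $\tau$ only interchanges $a$ and $a'$, and in any other place it can be deleted by \eqref{harmless}.

Let $\pi^{\pm1}$ be the first factor of such a word. By moves (I) we bring $\tau$ immediately to the left of $\pi$ if the sign is $+$, and immediately to the right if it is $-$. This conjugates some members by $\tau$. The same word, evaluated in the new members, is the old word with factors $\tau$ inserted. By \eqref{harmless} we can delete these from right to left, except for one in front, which only interchanges $a$ and $a'$. Hence the word still separates $a$ and $a'$.

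Now a move (II) replaces $\tau$ by the transposition of $a\pi^{\pm1}$ and $a'\pi^{\pm1}$ and leaves the other members unchanged. The rest of the word has length $\lambda-1$ and separates these two letters.
\end{proof}

\begin{thm}\label{criterion}
Let $\A$ be a positive arithmetic tuple that satisfies \eqref{star}. Then $\A$ is geometric in each of the following cases.
\begin{enumerate}
\item Over each elliptic point of $Y_\Gamma$ lies at most one entry of weight greater than $1$.
\item All elliptic points have order $2$ or $3$, and the number $\nu$ of elliptic entries of weight $2$ satisfies $\nu\leq2$ or $b\geq\nu-1$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{normal} the orbit has a weighted cover $f$ of $Y=Y_\Gamma$. Choose it with minimal deficiency. By Proposition~\ref{geom} it suffices to show that the deficiency is zero. Suppose it is not.

\medskip
{\it Step 1: the deficient points.} Let $v$ be a deficient point over $q$ and put $m=m_q$. Then $w(v)\geq m+1$. By \eqref{star} and \eqref{sum} there is a point $v'$ over $q$ with $s(v')\geq1$. Suppose that some of the weights at $v$ add up to $m$ and that one of the remaining weights is prime to $m$. Transferring the former to $v'$ by Lemma~\ref{moves}\,(iii) raises $s(v)$ by one and keeps $s(v')\geq0$. This contradicts minimality.

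In case (i) such weights exist: take the weight greater than $1$, if there is one at $v$, and fill up with weights $1$. At least one weight $1$ remains. This proves (i).

In case (ii) such weights exist whenever $v$ carries a weight $1$. Hence $m=3$ and all weights at $v$ are equal to $2$. If $s(v)\leq-2$, then $2p(v)=\ell(v)-3s(v)\geq7$, so $p(v)\geq4$. Transferring three weights to $v'$ then lowers the contribution of $v$ to the deficiency by two and raises that of $v'$ by at most one. This is again impossible. So in every cover of minimal deficiency each deficient point satisfies
\[ s(v)=-1,\qquad \ell(v)=2p(v)-3,\qquad b(v)=p(v)-2 . \]
In particular $\nu\geq2$.

\medskip
{\it Step 2: an extremal cover.} Among all covers of minimal deficiency and all their deficient points, choose $f$ and $v_0$ such that $p=p(v_0)$ is maximal. From now on let $q=f(v_0)$. Without changing the deficiency we split all other points over elliptic points into points of the following four kinds, where $m$ is the order of the elliptic point below:
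\begin{equation}\label{kinds}
\begin{array}{lcccc}
\mbox{weights}&\mbox{none}&1&2&2,2\\
\mbox{local degree}&m&1&2&1
\end{array}
\end{equation}
We also make the branching over the non-special points simple, with distinct branch values. We call a cover with all these properties {\it extremal}.

All points in \eqref{kinds} have $b(v)=0$. By Lemma~\ref{count} the number of non-special branch values is
\[ \beta=b-p+2 . \]
We first assume $b\geq\nu-1$, so that
\begin{equation}\label{budget}
\beta\geq\nu-p+1\geq1 .
\end{equation}

\medskip
{\it Step 3: the cover factors.} Describe $f$ by its tuple of local monodromies on a general fibre $\Omega$, and let $M$ be the group they generate. Let $\sigma$ be the member belonging to $q$, and let $\Sigma\subset\Omega$ be the cycle of $\sigma$ belonging to $v_0$. Let $\tau=(a\;a')$ be one of the $\beta$ transpositions. We claim that $a\approx a'$.

The moves (I) and (II) are realized by moving the branch value of $\tau$, so they lead to extremal covers. As long as $\tau$ preserves $\Sigma$, this set remains the cycle of $v_0$. Suppose $a\not\approx a'$. Apply Lemma~\ref{perm} and stop as soon as $\tau$ has exactly one letter in $\Sigma$. By moves (I) we bring $\tau$ next to $\sigma$ without passing $\sigma$. Then $\tau$ joins $\Sigma$ to the cycle of another point $v$ over $q$.

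Over a disc containing $q$ and the branch value of $\tau$, the points $v_0$ and $v$ now lie in one component, and this component is a disc. By Lemma~\ref{moves}\,(ii) we may merge them into one point. If $s(v)>0$, this lowers the deficiency. If $s(v)\leq0$, then $v$ carries a weight, the deficiency stays the same, and the new deficient point carries more than $p$ weights. Both are impossible, and the claim follows.

The action of $M$ on $\Omega/{\approx}$ therefore gives a factorization
\[ f:\ S\stackrel{h}{\longrightarrow}Y'\stackrel{g}{\longrightarrow}Y \]
in which $g$ is branched only over special points. Here $Y'$ is a sphere. Since $\Sigma$ is a union of classes, $v_0$ is the only point over $h(v_0)$.

\medskip
{\it Step 4: $g$ is unramified at $h(v_0)$.} Moves (I) do not change the action of the members on $\Omega/{\approx}$. A move (II) translates the class containing the letters of $\tau$ by a member or its inverse. Since $M$ is transitive, we can arrange that $a,a'\in\Sigma$ and that $\tau$ stands immediately to the right of $\sigma$.

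Put $\sigma'=\sigma\tau$. It has two cycles on $\Sigma$, one containing $a$ and one containing $a'$. So over a disc containing $q$ and the branch value of $\tau$, the component of $v_0$ is an annulus. It carries the weight $2$, which is prime to $3$. By Lemma~\ref{moves}\,(ii) we may therefore replace the pair $(\sigma,\tau)$ by
\[ (\sigma'\tau',\tau'),\qquad \tau'=(a\;\;a'\sigma'). \]
The set $\Sigma$ is a cycle of $\sigma'\tau'$, and the new cover has the same local degrees and weights as the old one. So it is extremal.

Let $M_0$ be generated by $\sigma'$ and the unchanged members. It lies in the monodromy groups of both covers. By Step 3 for the new cover, no element of $M_0$ separates $a$ and $a'\sigma'$. On the other hand $M=\langle M_0,\tau\rangle$, and $\tau$ acts trivially on $\Omega/{\approx}$. Hence no element of $M$ separates them, and
\[ a'\approx a\approx a'\sigma'\approx a'\sigma . \]
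Thus $\sigma$ fixes the class of $a'$, as claimed.

\medskip
{\it Step 5: $g$ is unramified at the image of every weighted point.} Let $u\neq h(v_0)$ be the image under $h$ of a weighted point, and let $e$ be the local degree of $g$ at $u$. It divides $\ell(v)$ for all $v$ over $u$. Suppose $e>1$. By \eqref{kinds} we then have $e=2$ and $m=3$, and every point over $u$ has weight $2$ and local degree $2$. There are $\deg h$ such points, so
\[ \deg h\leq\nu-p . \]
The total ramification of $h$ is $2\deg h-2$. The point $v_0$ contributes $\deg h-1$, and the simple branch points contribute $\beta$. Hence $\beta\leq\deg h-1<\nu-p$, which contradicts \eqref{budget}.

\medskip
{\it Step 6: conclusion.} If no weighted point lies over a point $u\in Y'$ and $g(u)$ is not a cusp, then by \eqref{kinds} and Step 3 the local degree of $g$ at $u$ divides $m_{g(u)}$. Together with Steps 4 and 5 this shows that $Y'=Y_{\Gamma'}$ for a subgroup $\Gamma'\subset\Gamma$ of index $\deg g$. It also shows that $h$, with the same weights, is a weighted cover of $Y_{\Gamma'}$ with the same tuple as $f$. This tuple generates $\Gamma$, so $\deg g=1$. Thus $v_0$ is the only point over $q$. Now \eqref{sum} gives $\delta-w_q=-3$, which contradicts \eqref{star}.

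The only case left out after Step 2 is $\nu=2$, $b=0$. Then $p=2$, $\ell(v_0)=1$ and $\beta=0$, and no other point carries a weight $2$. So Step 6 applies directly with $h={\rm id}$ and $g=f$.
\end{proof}

Proposition~\ref{geom} and Theorem~\ref{criterion} prove the first assertion of Theorem~\ref{main} and part (i).

\begin{cor}\label{four}
An arithmetic tuple of length $4$ with integer Fricke parameters is geometric if and only if it or its mirror image is positive and satisfies \eqref{star}.
\end{cor}

\begin{proof}
All traces in the group are integers, so the elliptic points have order $2$ or $3$. For a positive tuple we have $0\leq b<n-2-\frac23\nu$. For $n=4$ this gives $\nu\leq2$.
\end{proof}

For $n=5$ the same inequality gives $\nu\leq2$ or $b=0$. The next proposition is Theorem~\ref{main}\,(iii).

\begin{prop}\label{rigid}
Let $\A$ be a positive tuple in $G=\PSL_2(\ZZ)$ with $b=0$. The following are equivalent.
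\begin{enumerate}
\item $\A$ is geometric.
\item No tuple in the orbit has two equal consecutive entries of type $IV$.
\item No weighted cover of $Y_G$ that gives the orbit has a deficient point.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{count} every point of a weighted cover has $b(v)=0$, that is, $\ell(v)=m-\sum_k(m-k)$. So there is no branching over non-special points, and all points over elliptic points are as in \eqref{kinds}. A deficient point thus carries the weights $2,2$ and gives two equal consecutive entries of type $IV$. Hence (ii) implies (iii). By Theorem~\ref{normal} and Proposition~\ref{geom}, (iii) implies (i).

Assume (i) and take a weighted cover without deficient points. The preimage of the loop from Section~\ref{Mono} is a diagram. Its regions are $m$-gons without punctures and $k$-gons with one puncture, where $k<m$. Suppose (ii) fails. Then there is a simple arc $\alpha$ between two elliptic punctures whose lift starts and ends in regions with the same label. Isotope $\alpha$ so that it has the fewest intersections with the diagram. There is at least one, since no region contains two punctures.

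The labels along $\alpha$ form a non-constant closed path in the tree $\mathcal T$. Such a path backtracks, so two consecutive intersections have the same label. The piece of $\alpha$ between them cuts an unpunctured disc off a region, and the number of corners of this disc is divisible by $m$. In a punctured region this number is less than $m$, hence zero. In an unpunctured region it is $0$ or $m$, so one of the two sides has no corner. In both cases $\alpha$ forms a bigon with the diagram. This contradicts minimality.
\end{proof}

\section{Examples}\label{Ex}

We begin with the orbits left open in \cite[Rem.~6.10]{Re}. Given Proposition~\ref{geom}, they could also be excluded by comparison with the list in \cite{Her}.

\begin{ex}
The three orbits are represented by the following positive tuples:
\[
\begin{array}{cccccc}
A_1&A_2&A_3&A_4&\mbox{types}&d\\[1mm]
\mat{1}{3}{0}{1}&\mat{1}{0}{-1}{1}&\mat{2}{-3}{1}{-1}&\mat{2}{-3}{1}{-1}&I_3,I_1,IV,IV&4\\[4mm]
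\mat{1}{2}{0}{1}&\mat{0}{-1}{1}{1}&\mat{0}{-1}{1}{1}&\mat{0}{1}{-1}{1}&I_2,IV,IV,II&2\\[4mm]
\mat{1}{1}{0}{1}&\mat{0}{-1}{1}{1}&\mat{0}{-1}{1}{1}&\mat{0}{1}{-1}{0}&I_1,IV,IV,III&1
\end{array}
\]
Each has two equal entries of type $IV$, so $w_q\geq4$ for some $q$. The first tuple is triangular modulo $3$. Hence $\Gamma\neq\PSL_2(\ZZ)$ and $\delta<4$. For the other two $\delta\leq d\leq2$. So \eqref{star} fails, and none of the three orbits is geometric.
\end{ex}

The next example proves Theorem~\ref{main}\,(ii). The obstruction in it is a classical one from the Hurwitz existence problem, cf.\ \cite{EKS}.

\begin{ex}\label{sharp}
Put
\[ T=\mat{1}{1}{0}{1},\quad L=\mat{1}{0}{-1}{1},\quad W=\mat{-1}{4}{-1}{3},\quad V=\mat{1}{-1}{1}{0}. \]
Here $T$, $L$ and $W$ are of type $I_1$, and $V$ is of type $IV$. In $\PSL_2(\ZZ)$ we have
\[ T^4LW=TLV=V^3=1 . \]
Write $\nu=3c+\epsilon$ with $c\geq1$ and $\epsilon\in\{0,1,2\}$, and consider
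\[ \A=\big(T^{\nu+1},\ \underbrace{T,\ldots,T}_{c-1},\ \underbrace{L,W,\ldots,L,W}_{c\ {\rm pairs}},\ \underbrace{L,V,\ldots,L,V}_{\epsilon\ {\rm pairs}},\ \underbrace{V,\ldots,V}_{3c}\big). \]
The exponents of $T$ add up to $4c+\epsilon$, so the product is trivial. We find $n=d=2\nu$ and $b=\nu-2$. The elements $L$ and $V$ generate $\PSL_2(\ZZ)$. So $\delta=2\nu$, and \eqref{star} holds with equality at the point of order $3$.

Suppose $\A$ is geometric. A weighted cover without deficient points is then a rational function $j$ of degree $2\nu$ with a pole of order $\nu+1$. By \eqref{sum} each zero $v$ of $j$ has $s(v)=0$, so its order is even. The zeros of $j-1728$ have even order too, as there is no entry of type $III$. Hence
\[ \frac{j}{j-1728}=\varphi^2,\qquad\deg\varphi=\nu . \]
A pole of $j$ is a zero of $\varphi-1$ or $\varphi+1$ of the same order. So its order is at most $\nu$, a contradiction.
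\end{ex}

\begin{ex}\label{twins}
We define three covers of the $j$-line by their monodromies $\sigma_3$ and $\sigma_2$ at the elliptic points of order $3$ and $2$:
\[
\begin{array}{clll}
\mbox{Nr.}&\sigma_3&\sigma_2&\mbox{types}\\[1mm]
1&(1\,2\,3)(4\,5)(6)&(1\,2)(3\,4)(5\,6)&I_1,I_5,IV,IV,IV\\
2&(1\,2\,3)(4\,5\,6)(7\,8)(9)&(1\,2)(3\,4)(5)(6\,7)(8\,9)&I_1,I_8,III,IV,IV,IV\\
3&(1\,2\,3)(4\,5)(6\,7)(8\,9)&(1\,2)(3\,4)(5\,6)(7\,8)(9)&I_1,I_8,III,IV,IV,IV
\end{array}
\]
In each case $\sigma_3\sigma_2$ fixes $1$ and permutes the other letters cyclically, so the cover has genus zero. Attach the weight $2$ to each $2$-cycle of $\sigma_3$, the weights $2,2$ to its fixed point, and the weight $1$ to the fixed point of $\sigma_2$. This gives tuples of the listed types, all with $b=0$.

Each of them generates $\PSL_2(\ZZ)$. Indeed, the index of $\Gamma$ divides $d\in\{6,9\}$. It is not $d$, because the lift of the cover to $Y_\Gamma$ has local degree $2$ at a weighted point. It is not $2$, because the subgroup of index $2$ contains no element of type $I_1$. It is not $3$ either. Otherwise an entry of order $3$ would fix one of the three cosets, hence all of them, and the action on the cosets would factor through $\ZZ/2$.

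So all three tuples satisfy \eqref{star}. By Proposition~\ref{rigid}, Nr.~3 is geometric, while Nr.~1 and Nr.~2 are not. Nr.~1 shows that Corollary~\ref{four} does not extend to $n=5$. Nr.~2 and Nr.~3 have the same monodromy group and the same conjugacy classes of entries in it.
\end{ex}

\section{Appendix}

We prove Theorem~\ref{main}\,(iv). Let $G=K=\PSL_2(\ZZ)$.

\begin{prop}\label{decide}
It is decidable whether two positive tuples in $G$ lie in the same orbit.
\end{prop}

\begin{proof}
Fix the length $n$ and the degree $d$. We consider diagrams of positive tuples up to orientation preserving homeomorphisms of $S$ and translation of all labels by an element of $G$. Each diagram has $d$ arcs. It is determined by the underlying plane figure, the discs $P_j$ belonging to its regions, the weights, and the relative positions of the labels on the boundary components of each region. Since the tiles have finite stabilizers, there are only finitely many diagrams with a bounded number of circles, and they can be listed. The same holds for pairs of such a diagram and a band.

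A diagram defines an equivariant map to $\mathcal T$ for which the curves are the preimages of the midpoints of the edges. Two such maps for the same $\rho$ can be made to agree near the punctures. They are then equivariantly homotopic, since $\mathcal T$ is a tree. A generic homotopy shows that any two diagrams of an orbit are connected by band moves and by births and deaths of small circles. It remains to bound the number of circles in such a chain.

Every circle has trivial monodromy, as $G$ acts freely on the walls. Call a circle {\it trivial} if it bounds a disc without punctures. The {\it reduction} of a diagram is obtained by erasing all trivial circles. Every other circle has at least two punctures on each side. So these circles fall into at most $n-3$ parallel classes. We call an annulus that contains a parallel class and no arcs or punctures a {\it neck}.

Let $N$ be the intersection of all subgroups of index at most $d$ in $G$. It is a normal subgroup of finite index $\mu$. Call two diagrams {\it congruent} if their reductions agree outside the necks, up to translating the labels on each lifted complementary piece by an element of $N$. The circles inside the necks may differ. This is a condition on finite data and can be tested.

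Congruent diagrams give the same orbit. Indeed, their tuples differ by conjugating, for one neck after the other, the entries on one side by an element of $N$. At least one side contains a pole. The entries on that side form a positive tuple of degree at most $d$, so they generate a subgroup of index at most $d$. This subgroup contains $N$. Dragging the other side along a suitable loop therefore realizes the conjugation, up to a simultaneous conjugation of all entries.

If an annulus within a neck contains more than $2\mu$ parallel circles, then two of them have labels congruent modulo $N$ and are crossed in the same direction. We cut out the part between them and translate the labels on one side. This gives a congruent diagram with fewer circles. We call this {\it shortening}.

Let $\mathcal F$ be the finite set of diagrams with at most $2\mu n+3$ circles. Every diagram is congruent to one in $\mathcal F$. Let $\sim$ be the equivalence relation on $\mathcal F$ generated by congruence and by band moves within $\mathcal F$. It is computable, and equivalent diagrams give the same orbit.

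Conversely, connect two diagrams of one orbit by a chain as above. Births, deaths and band moves inside the disc of a trivial circle do not change the reduction. Consider any other band move. In the diagrams before and after it, erase all trivial circles that the band does not touch. The band touches at most two circles. The remaining circles lie in at most $n$ annuli that are contained in necks and are disjoint from the band. Shorten each of these to at most $2\mu$ circles, in both diagrams at once. We get two diagrams in $\mathcal F$ that differ by a band move and are congruent to the original ones. Doing this for every step shows that the two ends of the chain are equivalent.

So the orbits correspond bijectively to the classes of $\sim$. Write down one tuple for each diagram in $\mathcal F$. To find the class of a given tuple, run through all braids and all conjugating elements until one of the listed tuples appears.
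\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iv)}]
Since $b\geq0$, a positive tuple of length $n$ has degree $d\leq6(n-2)$. Up to homeomorphism there are finitely many weighted covers of such a degree without deficient points. They can be listed by their permutations, and a tuple can be computed for each. By Proposition~\ref{geom} those with $n$ entries represent exactly the positive geometric orbits. Proposition~\ref{decide} removes the repetitions and decides whether a given positive tuple belongs to one of these orbits. The other geometric orbits are their mirror images.
\end{proof}

\end{document}
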